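\documentclass[10pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmks*}{Remarks}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qq}{\mathsf{q}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Symmetry Breaking for Biharmonic NLS via a Rellich Identity]{An elementary proof of symmetry breaking \\ for biharmonic NLS via a Rellich identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenzmann and Weth proved that the ground states of
$$
\Delta^2 u + 2\Delta u + (1+\eps) u = |u|^{p-2}u \quad \mbox{in $\R^N$}
$$
are nonradial if $N \ge 2$, $2<p<\frac{2N+2}{N-1}$ and $\eps>0$ is small. We give a short proof of this theorem in its full range. It uses only integration by parts, H\"older's inequality and the Sobolev embedding on a ball, and it makes no use of the Fourier transform. The required bound for radial functions comes from a single first-order differential inequality.

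The same inequality gives symmetry breaking for the Dirichlet problem in a ball uniformly in small $\eps$, including the degenerate case $\eps=0$.
\end{abstract}

\maketitle

\section{Introduction}

Fourth-order nonlinear Schr\"odinger equations (NLS) model the effect of higher-order dispersion on the propagation of laser beams; see \cite{KaSh,FiIlPa}. Lenzmann and Weth \cite{LeWe} discovered that their ground states, unlike those of the second-order NLS, can lose radial symmetry when the two dispersive terms compete. The proofs of this \textbf{symmetry breaking theorem} that we know of are based on Fourier restriction theory. In this note we prove it by calculus in physical space.

Let $N \ge 2$ and $\eps>0$. The equation in question is
\begin{equation}
\label{eq:nls}
\Delta^2 u + 2\Delta u + (1+\eps) u = |u|^{p-2}u \qquad \text{in $\R^N$,}
\end{equation}
to which $\Delta^2 u + 2a\Delta u + bu = |u|^{p-2}u$ reduces by scaling whenever $a>0$ and $b>a^2$. We are concerned with the exponents
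$$
2<p<2_* := \frac{2N+2}{N-1}.
$$
On the space $H := H^2(\R^N;\C)$, the linear part of \eqref{eq:nls} defines the quadratic form
\begin{equation}
\label{eq:q}
\qq_\eps(u) = \int_{\R^N}\Bigl(|\Delta u|^2 - 2|\nabla u|^2 + (1+\eps)|u|^2\Bigr)\,dx = \|\Delta u+u\|_2^2 + \eps\|u\|_2^2,
\end{equation}
where $\|\cdot\|_p$ is the norm of $L^p(\R^N)$. Writing $H_{rad}$ for the space of radial functions in $H$, we put
$$
R_\eps(p) := \inf_{u \in H\setminus\{0\}} \frac{\qq_\eps(u)}{\|u\|_p^2}, \qquad
R_\eps^{rad}(p) := \inf_{u \in H_{rad}\setminus\{0\}} \frac{\qq_\eps(u)}{\|u\|_p^2}.
$$
A \textbf{ground state solution} is a nontrivial solution of \eqref{eq:nls} that realizes the first infimum. Such solutions exist for every $\eps>0$ by \cite[Theorem 1.1]{LeWe}, although our argument does not use this fact. The result we reprove is \cite[Theorem 1.2]{LeWe}.

\begin{theorem}[Symmetry Breaking]
\label{thm:main}
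Let $N \ge 2$ and $2<p<2_*$. There is $\eps_0=\eps_0(N,p)>0$ such that
$$
R_\eps(p) < R_\eps^{rad}(p) \qquad \text{for $0<\eps\le\eps_0$.}
$$
In particular, for these $\eps$ no ground state solution of \eqref{eq:nls} is radial.
\end{theorem}

\begin{rmks*}
1) Since the quotient is translation invariant, radial symmetry about any other point is excluded as well.

2) The paper \cite{LeWe} also contains asymptotic lower bounds for $R_\eps(p)$ in terms of the best Stein--Tomas constants. These play no part in Theorem~\ref{thm:main}, and we do not reprove them.
\end{rmks*}

Our argument also applies to the Dirichlet problem
\begin{equation}
\label{eq:ball}
\Delta^2 u + 2a\Delta u + bu = |u|^{p-2}u \quad \text{in $B_1$}, \qquad u=\partial_\nu u=0 \quad \text{on $\partial B_1$},
\end{equation}
where $B_r\subset\R^N$ is the open ball of radius $r$ about the origin. Here a ground state solution is a nontrivial solution that minimizes
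\begin{equation}
\label{eq:ball-quotient}
\|u\|_{L^p(B_1)}^{-2}\int_{B_1}\Bigl(|\Delta u|^2 - 2a|\nabla u|^2 + b|u|^2\Bigr)\,dx
\end{equation}
on $H^2_0(B_1)\setminus\{0\}$. For $b=(1+\eps)a^2$ with small $\eps>0$, it is shown in \cite[Theorem 1.5]{LeWe} that ground states are nonradial once $a$ exceeds a threshold depending on $\eps$. We remove this dependence and allow $\eps=0$.

\begin{theorem}
\label{thm:ball}
Let $N\ge2$ and $2<p<2_*$. There is $\eta_0=\eta_0(N,p)>0$ such that \eqref{eq:ball} has no radial ground state solution if
$$
a>0, \qquad b=(1+\eps)a^2, \qquad \eps\ge0, \qquad \eps+\frac1a\le\eta_0 .
$$
\end{theorem}

Let us recall how Theorem~\ref{thm:main} has been proved so far. In \cite{LeWe}, the value $R_\eps(p)$ is bounded from above by means of Knapp's example (see \cite[Chapter 7]{Wo}). The trial function is the inverse Fourier transform of the indicator function of a thickened spherical cap, and this oscillatory integral has to be estimated pointwise from below. To bound $R^{rad}_\eps(p)$ from below, one separates the frequencies near the unit sphere from the others and applies the radial case of the Stein--Tomas inequality, which rests on the decay of the Fourier transform of surface measure. The ranges $p>\frac{2N}{N-1}$ and $p\le\frac{2N}{N-1}$ are treated separately. Mandel and Oliveira e Silva \cite{MaOl} extended the theorem to block-radial symmetry and more general symbols, and they found the exact order of $R^{rad}_\eps(p)$ for all $p$. They also work with caps and a frequency decomposition, and they obtain the radial bound from the asymptotics of Bessel functions. Related Gagliardo--Nirenberg inequalities are derived from restriction theory in \cite{FeJeMaMa,Ma}, and nonradial ground states have recently been computed numerically in \cite{KlRo}.

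From \cite{LeWe} we keep the plan of comparing the two infima, the scaling of Knapp's example, and the interpolation with the $L^2$-norm. We write Knapp's example in its familiar physical-space form, as a modulated bump function, so that its quotient can be read off from a change of variables. The radial bound follows from the next inequality.

\begin{theorem}[Radial Interpolation Inequality]
\label{thm:radial}
Let $N\ge2$ and $\frac{2N}{N-1}<s\le 2_*$. There is $C=C(N,s)$ such that
$$
\|u\|_s^2 \le C\,\|u\|_{H^1}\,\|\Delta u+u\|_2 \qquad \text{for all $u\in H_{rad}$.}
$$
\end{theorem}

This is essentially a reformulation of the known bound $R^{rad}_\eps(s)\ge c\sqrt\eps$ from \cite[Theorem 2.1]{LeWe}. Our contribution is its proof, in which one Rellich-type identity replaces the frequency decomposition and all information on Bessel functions or oscillatory integrals. The multiplier $2x\cdot\nabla u+(N-1)u$ behind the identity is classical for the Helmholtz equation; see Morawetz and Ludwig \cite{MoLu}. It first gives a local energy bound of Agmon--H\"ormander type \cite{AgHo}. That such bounds can be obtained from multipliers is known from the work of Perthame and Vega \cite{PeVe}. We observe that for radial functions the same identity, used in the opposite direction, turns the local energy bound into a pointwise one.

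In Section~\ref{sec:proof} we state the two estimates for the infima and deduce Theorem~\ref{thm:main} from them. The upper estimate is proved in Section~\ref{sec:upper}, and the lower estimate, together with Theorem~\ref{thm:radial}, in Section~\ref{sec:lower}. Section~\ref{sec:ball} contains the proof of Theorem~\ref{thm:ball}. Throughout, $c$ and $C$ denote positive constants that depend only on $N$ and the exponents $p$ and $s$.

\section{Symmetry Breaking: Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Given $p\in(2,2_*)$, we fix an exponent $s$ with
$$
\max\Bigl\{p,\frac{2N}{N-1}\Bigr\}<s<2_* ,
$$
and we write $\sigma_p:=\frac12-\frac1p$ and $\sigma_s:=\frac12-\frac1s$. The condition $s<2_*$ says precisely that $\frac{1}{\sigma_s}>N+1$.

\begin{proposition}
\label{prop:bounds}
For $0<\eps\le1$, we have
\begin{align}
R_\eps(p) &\le C\,\eps^{1-\frac{\sigma_p}{2}(N+1)}, \label{eq:upper}\\
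R_\eps^{rad}(p) &\ge c\,\eps^{1-\frac{\sigma_p}{2\sigma_s}}. \label{eq:lower}
\end{align}
\end{proposition}

These bounds are proved in the next two sections. They show that
$$
\frac{R_\eps(p)}{R_\eps^{rad}(p)} \le C\eps^{\gamma} \qquad\text{with}\qquad \gamma:=\frac{\sigma_p}{2}\Bigl(\frac1{\sigma_s}-(N+1)\Bigr)>0 .
$$
The right-hand side is less than $1$ for all small $\eps$, which gives Theorem~\ref{thm:main}. \hfill $\square$

\section{The upper estimate for $R_\eps(p)$}
\label{sec:upper}

\begin{proof}[Proof of \eqref{eq:upper}]
Fix a nonzero function $\phi\in C_c^\infty(B_1)$. For $x=(x',x_N)\in\R^{N-1}\times\R$, let
$$
v_\eps(x):=e^{ix_N}\phi(y), \qquad y=(\eps^{1/4}x',\,\eps^{1/2}x_N).
$$
By the product rule,
$$
(\Delta v_\eps+v_\eps)(x)=\sqrt\eps\,e^{ix_N}\bigl(\Delta_{y'}\phi+2i\,\partial_{y_N}\phi+\sqrt\eps\,\partial_{y_N}^2\phi\bigr)(y).
$$
Moreover, $dx=V\,dy$ with $V=\eps^{-(N+1)/4}$. Hence $\qq_\eps(v_\eps)\le C\eps V$ and $\|v_\eps\|_p^2=V^{2/p}\|\phi\|_p^2$, so that
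\begin{equation}
\label{eq:packet}
\frac{\qq_\eps(v_\eps)}{\|v_\eps\|_p^2}\le C\eps V^{2\sigma_p}=C\,\eps^{1-\frac{\sigma_p}{2}(N+1)} .
\end{equation}
This implies \eqref{eq:upper}.
\end{proof}

\begin{rmk*}
To work with real-valued functions only, replace $v_\eps$ by whichever of its real and imaginary parts has the larger $L^p$-norm. This costs at most a factor $4$ in \eqref{eq:packet}.
\end{rmk*}

\section{The lower estimate for $R_\eps^{rad}(p)$}
\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
By density, and by treating real and imaginary parts separately, we may assume that $u=u(r)$ is a real radial function in $C_c^\infty(\R^N)$. We put
$$
f:=\Delta u+u=u''+\frac{N-1}{r}u'+u, \qquad M(r):=\int_0^r (u'^2+u^2)\,t^{N-1}\,dt .
$$
The numbers $A:=M(\infty)^{1/2}$ and $F:=\bigl(\int_0^\infty f^2\,t^{N-1}dt\bigr)^{1/2}$ are fixed multiples of $\|u\|_{H^1}$ and $\|f\|_2$. Thus we have to show that $\|u\|_s^2\le CAF$.

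\medskip
\emph{Step 1: A differential inequality.} Differentiating and substituting $u''=f-u-\frac{N-1}{r}u'$, we find
$$
\frac{d}{dr}\Bigl[r^N(u'^2+u^2)+(N-1)r^{N-1}uu'\Bigr]
= r^{N-1}\Bigl[u'^2+u^2+\bigl(2ru'+(N-1)u\bigr)f\Bigr].
$$
After integration over $(0,r)$, this reads
\begin{equation}
\label{eq:identity}
rM'-M=-(N-1)r^{N-1}uu'+\int_0^r\bigl(2tu'+(N-1)u\bigr)f\,t^{N-1}\,dt .
\end{equation}
We have $|uu'|\le u'^2+u^2$, and $|2tu'+(N-1)u|\le 2(r+N)(u'^2+u^2)^{1/2}$ for $t\le r$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}
\label{eq:key}
|rM'-M|\le NM'+2(r+N)F\sqrt{M} \qquad\text{for all $r>0$.}
\end{equation}

\emph{Step 2: A bound for $M$.} Let $h:=\sqrt{M/(r+N)}$. Wherever $M>0$, the lower bound for $rM'-M$ in \eqref{eq:key} gives
$$
h'=\frac{(r+N)M'-M}{2\sqrt M\,(r+N)^{3/2}}\ge-\frac{F}{\sqrt{r+N}} .
$$
If $M(r)>0$, then $M>0$ on $[r,\infty)$, and so for every $T>0$ we get
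$$
h(r)\le h(r+T)+2F\sqrt T\le \frac{A}{\sqrt T}+2F\sqrt T .
$$
The infimum of the right-hand side over $T$ is $\sqrt{8AF}$. Consequently,
\begin{equation}
\label{eq:inside}
M(r)\le 8AF\,(r+N) \qquad\text{for all $r>0$.}
\end{equation}

\emph{Step 3: A bound for $M'$.} The upper bound for $rM'-M$ in \eqref{eq:key}, together with \eqref{eq:inside} and $\sqrt M\le A$, gives $(r-N)M'\le 10AF\,(r+N)$. Hence
\begin{equation}
\label{eq:outside}
r^{N-1}u(r)^2\le M'(r)\le 30AF \qquad\text{for $r\ge 2N$.}
\end{equation}

Since $s>\frac{2N}{N-1}$, the function $|x|^{-(N-1)/2}$ belongs to $L^s(\R^N\setminus B_{2N})$, so \eqref{eq:outside} implies $\|u\|_{L^s(\R^N\setminus B_{2N})}^2\le CAF$. Since $\frac12-\frac1s\le\frac1{N+1}<\frac1N$, the space $H^1(B_{2N})$ embeds into $L^s(B_{2N})$, so \eqref{eq:inside} implies $\|u\|_{L^s(B_{2N})}^2\le CM(2N)\le CAF$. These two bounds prove the theorem.
\end{proof}

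\begin{proof}[Proof of \eqref{eq:lower}]
Let $u\in H_{rad}$ be normalized by $\qq_\eps(u)=\eps$, and put $f=\Delta u+u$. By \eqref{eq:q} we have $\|u\|_2\le1$ and $\|f\|_2\le\sqrt\eps\le1$, and therefore
$$
\|u\|_{H^1}^2=\int_{\R^N}(2u-f)\,\overline u\,dx\le3 .
$$
Theorem~\ref{thm:radial} now gives $\|u\|_s^2\le C\sqrt\eps$. By H\"older's inequality with $\theta=\sigma_p/\sigma_s\in(0,1)$,
$$
\|u\|_p^2\le\|u\|_2^{2(1-\theta)}\|u\|_s^{2\theta}\le C\eps^{\theta/2} .
$$
Thus $\qq_\eps(u)/\|u\|_p^2\ge c\,\eps^{1-\theta/2}$, which is \eqref{eq:lower}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{rmks*}
1) Estimate \eqref{eq:outside} has the form of the radial lemma of Strauss \cite{St}, with one factor $\|u\|_{H^1}$ replaced by $\|\Delta u+u\|_2$. For functions with Fourier support near the unit sphere, a corresponding pointwise bound is derived from Bessel asymptotics in \cite[Section 2.1]{MaOl}.

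2) Radial symmetry is essential only in Step 3. For general $u$ and $M(r)=\int_{B_r}(|\nabla u|^2+u^2)\,dx$, the right-hand side of the analogue of \eqref{eq:identity} contains the additional term $2r\int_{\partial B_r}|\nabla_{\tau}u|^2$, where $\nabla_\tau$ is the tangential gradient. This term is nonnegative, so the lower bound for $rM'-M$ survives while the upper bound is lost.
\end{rmks*}

\section{The Dirichlet problem: Proof of Theorem \ref{thm:ball}}
\label{sec:ball}

Put $\rho:=\sqrt a$ and $\eta:=\eps+\rho^{-2}$. We assume $\eta\le1$, so that $1\le\eta^{-1/2}\le\rho$. The dilation $u\mapsto u(\cdot/\rho)$ preserves radial symmetry and turns \eqref{eq:ball-quotient} into a positive multiple of the quotient $\qq_\eps(u)/\|u\|_p^2$ on $H^2_0(B_\rho)\subset H$. Here $\qq_\eps$ is given by \eqref{eq:q} also for $\eps=0$. We show that no radial function minimizes this quotient if $\eta$ is small.

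For real radial $u\in C_c^\infty(B_\rho)$ we have $M(\rho)=A^2$ and $M'(\rho)=0$. Hence \eqref{eq:key} with $r=\rho$ gives $A\le2(\rho+N)F$, and in particular
$$
\rho^{-1}\|u\|_2\le 2(N+1)\,\|\Delta u+u\|_2 .
$$
This extends to all radial $u\in H_0^2(B_\rho)$ by density and by splitting into real and imaginary parts. For such $u\neq0$ we conclude that $\qq_\eta(u)=\qq_\eps(u)+\rho^{-2}\|u\|_2^2\le C\qq_\eps(u)$, and \eqref{eq:lower} yields
$$
\frac{\qq_\eps(u)}{\|u\|_p^2}\ge c\,R^{rad}_\eta(p)\ge c\,\eta^{1-\frac{\sigma_p}{2\sigma_s}} .
$$
On the other hand, the function $v_\eta$ from Section~\ref{sec:upper} has compact support in $B_{\eta^{-1/2}}\subset B_\rho$. By \eqref{eq:packet},
$$
\frac{\qq_\eps(v_\eta)}{\|v_\eta\|_p^2}\le\frac{\qq_\eta(v_\eta)}{\|v_\eta\|_p^2}\le C\,\eta^{1-\frac{\sigma_p}{2}(N+1)} .
$$
The ratio of the second bound to the first is $C\eta^\gamma$, with $\gamma>0$ as in Section~\ref{sec:proof}. If $\eta\le\eta_0$ for a sufficiently small $\eta_0=\eta_0(N,p)$, then $v_\eta$ has a strictly smaller quotient than every nonzero radial function in $H^2_0(B_\rho)$. Theorem~\ref{thm:ball} follows. \hfill $\square$

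\end{document}
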